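\documentclass[a4paper,12pt]{amsart}
\usepackage{a4wide}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Sph}{\mathbb{S}^2}
\newcommand{\D}{\mathbf{D}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\Rs}{\mathcal{R}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\Cc}{\mathcal{C}}
\newcommand{\Sch}{\mathfrak{S}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\loc}{\mathrm{loc}}
\newcommand{\comp}{\mathrm{comp}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\res}{res}
\DeclareMathOperator{\Ran}{Ran}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

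\title{The exact order of growth of the number of Dirac resonances}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The MIT bag Dirac operator outside an arbitrary bounded Lipschitz obstacle in $\R^3$ is shown to have between $cr^3$ and $Cr^3$ resonances of modulus at most $r$, for all large $r$. No convexity, symmetry, trapping or genericity is assumed. On logarithmic average, the lower bound holds with the Weyl constant of the obstacle. The same two-sided bound is proved for every non-zero, bounded and compactly supported Lorentz scalar potential of one sign, and for a larger class of matrix potentials.
\end{abstract}

\maketitle

\section{Introduction}

\subsection*{Background.}
A basic problem of scattering theory is to find the counterpart of Weyl's law for resonances. For the Laplacian in odd dimension $d\geq3$, perturbed by an obstacle or by a compactly supported potential, the number of resonances of modulus at most $r$ is $O(r^d)$. This is due to Melrose \cite{Me84} and Zworski \cite{Zw89b}; see also \cite{SjZw91,Fr98,DyZw19}. Whether a matching lower bound always holds is a long-standing question \cite{Zw17}. The order $r^d$ is attained for balls and certain radial potentials \cite{Zw89a,St06}, under strong trapping assumptions \cite{SjZw93,St99}, and in various senses for generic potentials \cite{Ch05,ChHi05,DiVu14,Cu26}. For an arbitrary obstacle, the best published lower bound that we know is of order $r^{d-1}$. It goes back to Lax and Phillips \cite{LaPh69}, who counted purely imaginary resonances; see \cite{LaPh69,Va97} for potentials of one sign. In even dimensions, where resonances lie on a logarithmic surface, Christiansen \cite{Ch15} proved a sharp lower bound for general obstacles.

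Less is known for Dirac operators. Iantchenko and Korotyaev \cite{IaKo14a,IaKo14b} obtained asymptotics for one-dimensional and radial operators. In dimension three, Kungsman and Melgaard proved an upper bound and a Poisson formula for smooth Hermitian potentials \cite{KuMe14b}, and the existence of resonances in a semiclassical regime \cite{KuMe14a}. Dumant defined resonances on a global Riemann surface, both for bounded potentials and for the exterior MIT bag model \cite{Du25}. He identified a region of them with eigenvalues of distorted operators \cite{Du26a} and followed them through the infinite mass limit \cite{Du26b}. These works do not determine how many resonances there are. For a general MIT obstacle we know of no earlier bound on their number, from above or from below.

\subsection*{Setting and goals.}
We determine the order of growth for the two models of \cite{Du26a}. Let $\D:=\beta-i\alpha\cdot\nabla$, where $\beta,\alpha_1,\alpha_2,\alpha_3$ are the Dirac matrices in the standard representation. Resonances are the poles $(\lambda,\kappa)$ of the continuation of the resolvent to
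\[\M:=\{(z,\omega)\in\C^2,\ \omega^2=z^2-1\}.\]
For $\kappa\neq0$, the multiplicity is the rank of the residue in the chart $z$. Let $N(r)$ be the number of resonances with $\kappa\neq0$ and $|\lambda|\leq r$, counted with multiplicity. By a \emph{sector} we mean one of the four sets
\[\Gamma=\{z\in\C,\ \pm\Re z>0,\ \pm\Im z>|z|/2\},\]
with independent signs, and $N_\Gamma(r)$ is the part of $N(r)$ coming from $\lambda\in\Gamma$. The following statement summarizes Theorems \ref{ThmV} and \ref{ThmMIT}.

\medskip
\textbf{Main result.} \textit{Consider the MIT bag model outside any non-empty bounded Lipschitz open set $K$, or the operator $\D+m\beta$ with any non-zero $m\in L^\infty_\comp$ of one sign. There are $c,C>0$ such that, for each sector $\Gamma$ and all large $r$,}
\[cr^3\leq N_\Gamma(r)\leq N(r)\leq Cr^3.\]
\textit{For the obstacle one has moreover $\limsup_{r\to\infty}r^{-3}N(r)\geq 4|K|/(3\pi^2)$.}
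\medskip

The class of potentials contains the mass barriers $M\one_K\beta$ of \cite{Du26b}, for every $M\neq0$. Theorem \ref{ThmV} also covers an arbitrary bounded matrix potential surrounded by a mass wall, however thin and weak. We do not obtain an asymptotic formula for $N(r)$, and our lower bounds do not cover purely electric potentials or the Laplacian.

The proof also controls the anti-bound states, which are the resonances left out of the even multiplicity theorem of \cite{Du26a} (see Corollary \ref{CorEven}).

\medskip
\textbf{Application.} \textit{An MIT obstacle has finitely many anti-bound states. If it is $C^2$, all but finitely many of its resonances have even multiplicity.}

\subsection*{Proof strategy and organization.}
Resonances are zeros of a determinant of order three on $\M$. The difficulty is that this determinant might be very small on the non-physical sheet. We exclude this along the imaginary axis by an algebraic argument. At $z=it$, the free resolvent multiplied by $1-it\beta$ is symmetric \emph{on both sheets}, while the same multiplication gives the interaction an imaginary part of fixed sign. The relevant integral operator therefore has a uniformly bounded inverse, although its kernel is exponentially large. A Carleman formula of order three then shows that the resonances in a sector must compensate for the real zeros of the determinant and for its growth on the imaginary axis. For an obstacle, the interior eigenvalues supply the real zeros. For a potential, we prove that the determinant grows like $e^{c|t|^3}$.

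The idea of estimating a determinant on the imaginary axis is taken from Christiansen \cite{Ch05,Ch13,Ch14}. Her even-dimensional arguments, which are tied to the absence of purely imaginary resonances \cite{ChHi13}, are the closest precedent for ours. For the Dirichlet Laplacian in odd dimension such resonances do exist \cite{LaPh69}, so the uniform bound above has no analogue there. Our upper bound follows the usual comparison of the two sheets \cite{Zw89b,Fr98}.

Section \ref{Sec2} contains the analysis common to both models. Potentials are treated in Section \ref{Sec3} and obstacles in Section \ref{Sec4}. Four technical lemmas are proved in the appendix.

\section{The free Dirac operator and its determinants}\label{Sec2}

Functions are $\C^4$-valued unless stated otherwise, and inner products are anti-linear in the first variable. The surface $\M$ is connected, since $z+\omega$ identifies it with $\C\setminus\{0\}$. A point $p=(z,\omega)$ is called \emph{physical} if $\Im\omega>0$, and we write $p^\flat:=(z,-\omega)$. If $z\notin\R$, exactly one of $p$ and $p^\flat$ is physical. For $t\in\R$ we set
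\[\langle t\rangle:=\sqrt{1+t^2},\qquad p_t:=(it,i\langle t\rangle).\]
Let $\Rs_0(p)$ be the convolution with the fundamental solution of $\D-z$ given by
\begin{equation}\label{Kernel}
F_p(x):=(\D+z)\frac{e^{i\omega|x|}}{4\pi|x|}
=\frac{e^{i\omega|x|}}{4\pi|x|}\Big(z+\beta+(i+\omega|x|)\frac{\alpha\cdot x}{|x|^2}\Big).
\end{equation}
It equals $(\D-z)^{-1}$ for physical $p$. As $p\mapsto F_p\in L^1_\loc$ is holomorphic and $\D$ is elliptic, $\Rs_0(p):H^s_\comp\to H^{s+1}_\loc$ is holomorphic on $\M$ for every $s$.

We write $s_j(X)$ for singular values, $\Sch_q$ and $\|\cdot\|_q$ for Schatten classes and norms, and
\[\ell(X):=\sum_{j\geq1}\log(1+s_j(X))=\log\det(1+|X|),\qquad X\in\Sch_1.\]
We use the following facts from \cite{Si05}. First, $|\det(1+X)|\leq e^{\ell(X)}$. Second, the eigenvalues $a_j$ of $A\in\Sch_3$ satisfy $\sum|a_j|^3\leq\|A\|_3^3$. Third, the regularized determinant
\[\det{}_3(1+A)=\prod_j(1+a_j)e^{-a_j+a_j^2/2}\]
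is holomorphic on $\Sch_3$ and bounded in modulus by $\exp(C\|A\|_3^3)$.

\subsection*{A symmetry on the imaginary axis}
All our lower bounds come from the next identity.

\begin{lemma}\label{Symmetry}
Let $t\in\R$ and $M_t:=1-it\beta$. Then $M_t^*M_t=\langle t\rangle^2$, and for both $p=p_t$ and $p=p_t^\flat$,
\[(M_tF_p(-x))^*=M_tF_p(x),\qquad x\neq0.\]
\end{lemma}

\begin{proof}
The first identity follows from $\beta^2=1$, and so does $M_t(it+\beta)=\langle t\rangle^2\beta$. Write $\omega=ik$ with $k=\pm\langle t\rangle$. Then
\[M_tF_p(x)=\frac{e^{-k|x|}}{4\pi|x|}\Big(\langle t\rangle^2\beta+i(1+k|x|)\frac{M_t\,\alpha\cdot x}{|x|^2}\Big).\]
Each $M_t\alpha_j$ is Hermitian because $\beta$ and $\alpha_j$ anticommute. So the first term is even and Hermitian, and the second is odd and anti-Hermitian.
\end{proof}

\subsection*{The determinant of an interaction}
Let $G:H^1_\loc\to\G$ be one of the following maps:
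\begin{itemize}
\item multiplication by a scalar function $0\leq w\in L^\infty_\comp$, with $\G=L^2(\R^3)$;
\item the trace on the boundary $\Sigma$ of a bounded Lipschitz open set, with $\G=L^2(\Sigma)$.
\end{itemize}
The adjoint $G^*:\G\to H^{-1}_\comp$ sends $g$ to $wg$ or to the surface measure $g\,d\sigma$. Since
\[(\D-z)(\Rs_0(p)-\Rs_0(p'))=(z-z')\Rs_0(p'),\]
the difference $\Rs_0(p)-\Rs_0(p')$ maps $H^{-1}_\comp$ to $H^1_\loc$, holomorphically in $p$ and $p'$.

An \emph{interaction} consists of such a map $G$, a bounded operator $U$ on $\G$, and bounded operators $\Lambda(p)$ on $\G$, for $p\in\M$, with two properties. The first is
\begin{equation}\label{Difference}
\Lambda(p)-\Lambda(p')=UG(\Rs_0(p)-\Rs_0(p'))G^*,\qquad p,p'\in\M.
\end{equation}
The second is that $\Lambda_0:=\Lambda(p_{t_0})$ is invertible for some $t_0>0$. We call the interaction \emph{coercive} if $\Lambda(p_t)$ and $\Lambda(p_t^\flat)$ are invertible for large $|t|$, with
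\begin{equation}\label{Coercive}
\|\Lambda(p_t)^{-1}\|+\|\Lambda(p_t^\flat)^{-1}\|\leq C.
\end{equation}
An interaction is fixed for the rest of this section, and constants may depend on it.

\begin{lemma}\label{Schatten}
Let $1\leq q<\infty$ and $\sigma>1+2/q$. For every Borel function $\varphi$,
\[\|G\varphi(\D)G^*\|_q\leq C\sup_{x\in\R,\,|x|\geq1}|x|^\sigma|\varphi(x)|.\]
\end{lemma}

\begin{proof}
We have $|\D|=(1-\Delta)^{1/2}$. By the trace theorem, $G|\D|^{-s}$ is bounded for $\Re s>1/2$. It is Hilbert--Schmidt for $\Re s>3/2$. Indeed, after a Fourier transform, its kernel is a multiple of $e^{ix\cdot\xi}(1+|\xi|^2)^{-s/2}$, with $x$ integrated against the finite measure $w^2dx$ or $d\sigma$. Both norms are independent of $\Im s$. Complex interpolation gives $G|\D|^{-s}\in\Sch_{2q}$ for $s>1/2+1/q$. Take $s=\sigma/2$ and apply H\"older's inequality.
\end{proof}

Put $z_0:=it_0$ and $R:=(\D-z_0)^{-1}$. For $k=1,2,3$ define the Taylor remainders
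\[E_k(p):=\Rs_0(p)-\sum_{j=1}^k(z-z_0)^{j-1}R^j,\qquad A_k(p):=\Lambda_0^{-1}UGE_k(p)G^*.\]
By \eqref{Difference} we have $\Lambda=\Lambda_0(1+A_1)$.

\begin{lemma}\label{Remainders}
The functions $A_1,A_2,A_3$ are holomorphic on $\M$ with values in $\Sch_3,\Sch_{3/2},\Sch_1$ respectively. Let $p$ be physical, with $z\notin\R$ and $r:=|z|\geq2$, and set $\eta:=r/|\Im z|$. Then
\begin{equation}\label{AkBound}
\|A_k(p)\|_q\leq C\eta\,r^{5/(2q)}\quad\text{for }(k,q)=(1,3),\ (2,2),\ (2,3/2),\ (3,1).
\end{equation}
\end{lemma}

\begin{proof}
We have $(\D-z)E_3(p)=(z-z_0)^3R^3$. By elliptic regularity, $E_3(p):H^{-2}_\comp\to H^2_\loc$ is holomorphic. Since $G|\D|^{-2}\in\Sch_2$, the function $A_3$ is holomorphic in $\Sch_1$. Lemma \ref{Schatten} gives $GR^3G^*\in\Sch_{3/2}$ and $GR^2G^*\in\Sch_3$, which settles $A_2$ and $A_1$.

For physical $p$ we have $E_k(p)=(z-z_0)^kR^k(\D-z)^{-1}$. For real $x$,
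\[|x-z_0|\geq|x|,\qquad |x-z|\geq\eta^{-1}\max(|x|,r).\]
Hence, for $k\leq\sigma\leq k+1$ and $|x|\geq1$,
\[|z-z_0|^k|x-z_0|^{-k}|x-z|^{-1}\leq C\eta\,r^{\sigma-1}|x|^{-\sigma}.\]
Apply Lemma \ref{Schatten} with $\sigma=1+5/(2q)$, which lies in $[k,k+1]$ in the four cases.
\end{proof}

We can now define a holomorphic function on $\M$ by
\[\Theta:=e^{\tau}\det{}_3(1+A_1),\qquad \tau:=\tr\big(A_3-A_1A_2+\tfrac12A_2^2\big).\]
It vanishes exactly where $\Lambda$ is not invertible, so $\Theta\not\equiv0$. At the points considered in \eqref{AkBound}, H\"older's inequality gives
\begin{equation}\label{PhysicalBound}
\|A_1(p)\|_3^3+|\tau(p)|\leq C\eta^3r^{5/2}.
\end{equation}
The role of $e^\tau$ is to cancel the exponentially large traces that $\det_3$ introduces on the non-physical sheet.

\subsection*{Growth of the determinant}
The two sheets are compared through the operator
\[J(p):=G(\Rs_0(p^\flat)-\Rs_0(p))G^*.\]

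\begin{lemma}\label{Jump}
If $r=|z|\geq2$, then $s_j(J(p))\leq e^{Cr-\sqrt j/2}$ for all $j\geq1$.
\end{lemma}

\begin{proof}
From \eqref{Kernel},
\begin{equation}\label{JumpKernel}
F_{p^\flat}(x)-F_p(x)=(\D+z)\frac{\sin(\omega|x|)}{2\pi i|x|}
=-\frac{i\omega}{8\pi^2}\int_{\Sph}e^{i\omega\theta\cdot x}(z+\beta+\omega\alpha\cdot\theta)\,d\theta.
\end{equation}
Thus $J(p)$ is the composition of an operator $\G\to L^2(\Sph)$ of norm at most $e^{Cr}$ with the map
\[h\mapsto G\int_{\Sph}e^{i\omega\theta\cdot x}h(\theta)\,d\theta.\]
In this map, replace the exponential by its Taylor polynomial of degree less than $n$. The result has rank at most $4n^2$, because polynomials of degree less than $n$ on $\Sph$ form a space of dimension $n^2$. For $x$ in a fixed ball the error in the kernel is at most $\sum_{l\geq n}(Cr)^l/l!\leq e^{eCr-n}$. So $s_{4n^2+1}(J(p))\leq e^{C'r-n}$ for all $n\geq0$.
\end{proof}

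The next two lemmas are proved in the appendix.

\begin{lemma}\label{DetLemma}
For $A\in\Sch_3$ and $X\in\Sch_1$, set
\[d(A,X):=\det{}_3(1+A+X)\exp\tr\big(X-AX-\tfrac12X^2\big).\]
Then $\log|d(A,X)|\leq C(\|A\|_3^3+\ell(X))$ with an absolute constant $C$. If $1+A$ is invertible,
\begin{equation}\label{DetProduct}
d(A,X)=\det{}_3(1+A)\det(1+(1+A)^{-1}X).
\end{equation}
\end{lemma}

\begin{lemma}\label{RealAxis}
Let $f$ be holomorphic in $\{|z|>1\}$, with $\log|f(z)|\leq C|z|^6|\Im z|^{-3}$ for non-real $z$ with $|z|\geq2$. Then $\log|f(z)|\leq C'|z|^3$ for $|z|\geq4$.
\end{lemma}

\begin{proposition}\label{Growth}
One has $\log|\Theta(z,\omega)|\leq C|z|^3$ for $|z|\geq4$. If the interaction is coercive, set $Y_t:=\Lambda(p_t)^{-1}UJ(p_t)$. Then, for large $|t|$,
\begin{equation}\label{AxisBound}
\log|\Theta(p_t)|\geq-C|t|^{5/2},\qquad
\log|\Theta(p_t^\flat)|\geq\ell(Y_t)-C|t|^{5/2}.
\end{equation}
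\end{proposition}

\begin{proof}
\textbf{Upper bound.} Let $p$ be as in \eqref{AkBound} and $X:=\Lambda_0^{-1}UJ(p)$. Then $A_k(p^\flat)=A_k(p)+X$ for $k=1,2,3$. Cyclicity of the trace gives $\tau(p^\flat)-\tau(p)=\tr(X-A_1(p)X-X^2/2)$, that is,
\begin{equation}\label{TwoSheets}
\Theta(p^\flat)=e^{\tau(p)}d(A_1(p),X).
\end{equation}
Lemma \ref{Jump} implies $\ell(X)\leq Cr^3$. By \eqref{PhysicalBound} and Lemma \ref{DetLemma}, both $\log|\Theta(p)|$ and $\log|\Theta(p^\flat)|$ are at most $C\eta^3r^3$. Now apply Lemma \ref{RealAxis} to $\Theta(z,\pm\omega(z))$, where
\begin{equation}\label{Branch}
\omega(z):=z\sqrt{1-z^{-2}},\qquad |z|>1,
\end{equation}
with the principal square root.

\textbf{Lower bound at $p_t$.} By \eqref{Coercive}, the eigenvalues $a$ of $A_1(p_t)$ satisfy $|1+a|\geq c$, with $c>0$ independent of $t$. For such $a$,
\[\log|(1+a)e^{-a+a^2/2}|\geq-C|a|^3.\]
This is Taylor's formula if $|a|\leq1/2$, and otherwise the left side is at least $\log c-|a|-|a|^2/2$. Summing over the eigenvalues and using \eqref{PhysicalBound} with $\eta=1$ gives the first bound in \eqref{AxisBound}.

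\textbf{Lower bound at $p_t^\flat$.} Write $Y=Y_t$. By \eqref{DetProduct} and \eqref{TwoSheets},
\[\Theta(p_t^\flat)=\Theta(p_t)\det(1+Y).\]
Estimate \eqref{AkBound} gives
\begin{equation}\label{LambdaNorm}
\|\Lambda(p_t)\|\leq C|t|.
\end{equation}
So $(1+Y)^{-1}=\Lambda(p_t^\flat)^{-1}\Lambda(p_t)$ has norm $O(|t|)$, and the same is true of $Y(1+Y)^{-1}=1-(1+Y)^{-1}$. Let $Y=W|Y|$ be the polar decomposition. Then
\[(1+|Y|)(1+Y)^{-1}=1+Z,\qquad Z:=(W^*-1)Y(1+Y)^{-1}.\]
The two norm bounds and Lemma \ref{Jump} yield
\[s_j(Z)\leq C|t|\min\big(1,e^{C|t|-\sqrt j/2}\big),\]
hence $\ell(Z)\leq Ct^2\log|t|$. Finally,
\[\log|\det(1+Y)|=\ell(Y)-\log|\det(1+Z)|\geq\ell(Y)-Ct^2\log|t|.\qedhere\]
\end{proof}

\subsection*{Counting the zeros}
We use a third-order version of Carleman's formula (for the classical one see \cite[Chapter V]{Le64}). Its proof is in the appendix. Zeros are always repeated according to their order.

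\begin{lemma}\label{Carleman}
Let $f\not\equiv0$ be holomorphic in $\{|z|>1\}$, with $\log|f(z)|\leq C|z|^3$ for $|z|\geq4$. Then $f$ has $O(r^3)$ zeros in $\{4\leq|z|\leq r\}$. If also $\log|f(\pm it)|\geq-Ct^3$ for large $t$, there is $r_0$ such that, uniformly for $r_2\geq r_1\geq r_0$,
\begin{equation}\label{SumRule}
\sum_{\substack{f(\lambda)=0,\ \Re\lambda>0\\ r_1<|\lambda|\leq r_2}}\Re\frac1{\lambda^3}
=-\frac3{2\pi}\int_{r_1}^{r_2}\log|f(it)f(-it)|\,\frac{dt}{t^4}+O(1).
\end{equation}
\end{lemma}

Let $n(r)$ be the number of zeros $(\lambda,\kappa)$ of $\Theta$ with $|\lambda|\leq r$, and let $n_\Gamma(r)$ count those with $\lambda\in\Gamma$. The set $\{(z,\omega)\in\M,\ \omega\in\R\setminus\{0\}\}$ has four components, which we call the \emph{real half-lines}.

\begin{proposition}\label{Counting}
One has $n(r)\leq Cr^3$ for $r\geq1$. Assume that the interaction is coercive and that $\Theta$ has no physical zeros with $|\Im z|$ large. Let $\gamma_1,\gamma_2\geq0$ be such that
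\begin{itemize}
\item on each real half-line, $\Theta$ has at least $(\gamma_1-o(1))r^3$ zeros with $|z|\leq r$;
\item $\ell(Y_t)\geq\gamma_2|t|^3$ for large $|t|$.
\end{itemize}
If $\gamma:=\gamma_1+\gamma_2/(2\pi)>0$, then for each sector $\Gamma$,
\[\liminf_{r\to\infty}\frac{n_\Gamma(r)}{r^3}>0,\qquad
\liminf_{r\to\infty}\frac1{\log r}\int_1^r\frac{n_\Gamma(t)}{t^4}\,dt\geq\gamma.\]
\end{proposition}

\begin{proof}
The part of $\M$ where $|z|\leq4$ is compact, and the rest is covered by the two branches $\pm\omega(z)$ of \eqref{Branch}. So the upper bound follows from Proposition \ref{Growth} and Lemma \ref{Carleman}.

We treat $\Gamma=\{\Re z>0,\ \Im z<-|z|/2\}$ by means of $f(z):=\Theta(z,\omega(z))$. The other sectors correspond to the other choices of signs in $\Theta(\pm z,\pm\omega(z))$. For $t>1$ we have $f(it)=\Theta(p_t)$ and $f(-it)=\Theta(p_{-t}^\flat)$, so \eqref{SumRule} applies by \eqref{AxisBound}.

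A zero $\lambda$ contributes negatively to the sum in \eqref{SumRule} only if $|\Im\lambda|>|\lambda|/2$. The point $(\lambda,\omega(\lambda))$ is physical when $\Im\lambda>0$. Hence, for large $r_0$, all negative terms come from $\Gamma$, and each is at least $-|\lambda|^{-3}$. Among the other terms we keep only the real zeros. With sums over the zeros of $f$ such that $r_1<|\lambda|\leq r_2$, we get from \eqref{AxisBound}
\[\sum_{\lambda\in\Gamma}|\lambda|^{-3}\geq\sum_{\lambda>0}\lambda^{-3}+\frac{3\gamma_2}{2\pi}\log\frac{r_2}{r_1}-C.\]
Integrate both sums by parts. The boundary terms are bounded because $n(r)=O(r^3)$. For every $\gamma'\in(0,\gamma)$ and all $r_2\geq r_1$ with $r_1$ large, we obtain
\[\int_{r_1}^{r_2}\frac{n_\Gamma(t)}{t^4}\,dt\geq\gamma'\log\frac{r_2}{r_1}-C.\]
Letting $r_2\to\infty$ and then $\gamma'\to\gamma$ proves the averaged bound. Next fix $\gamma'$, choose $L>1$ with $\gamma'\log L-C\geq1$, and take $r_1=r/L$, $r_2=r$. Since $n_\Gamma$ is non-decreasing, $n_\Gamma(r)\geq3L^{-3}r^3$ for all large $r$.
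\end{proof}

\subsection*{Zeros and residues}
By the analytic Fredholm theorem, $\Lambda^{-1}$ is meromorphic on $\M$ with principal parts of finite rank. The same holds for
\begin{equation}\label{Krein}
\widetilde\Rs:=\Rs_0-\Rs_0G^*\Lambda^{-1}UG\Rs_0:\ L^2_\comp\to L^2_\loc.
\end{equation}
We compare its residues with the zeros of $\Theta$, in the spirit of Gohberg and Sigal \cite{GoSi71}.

Fix $(\lambda,\kappa)\in\M$ with $\kappa\neq0$, use $z$ as a coordinate, and write $\res$ for the residue at $\lambda$. Let $\mathcal O$ be the space of germs at $\lambda$ of holomorphic $\G$-valued functions. For $h\in\mathcal O$, let $[h]$ be the principal part of $\Lambda^{-1}h$. It depends continuously on finitely many Taylor coefficients of $h$. These principal parts form a finite-dimensional space $Q\simeq\mathcal O/\Lambda\mathcal O$. Multiplying by $z-\lambda$ and taking the principal part defines a nilpotent map $S$ on $Q$, with $S[h]=[(z-\lambda)h]$. Define
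\[\mathsf a:\phi\in L^2_\comp\mapsto[UG\Rs_0\phi]\in Q,\qquad
\mathsf b:q\in Q\mapsto\res(\Rs_0G^*q)\in L^2_\loc.\]

\begin{lemma}\label{Rank}
Assume that
\begin{enumerate}
\item[(i)] $\res q=0$ for every $q\in\ker\mathsf b$;
\item[(ii)] $[g]\in\Ran\mathsf a$ for every constant germ $g\in\G$.
\end{enumerate}
Then the rank of $\res\widetilde\Rs$ is the order of vanishing of $\Theta$ at $(\lambda,\kappa)$.
\end{lemma}

\begin{proof}
We first show that this order is $\dim Q$. Choose $X$ of finite rank such that $A:=A_1-X$ makes $1+A$ invertible near $\lambda$. Then
\[\Lambda=\Lambda_0(1+A)\big(1+(1+A)^{-1}X\big).\]
On $(\ker X)^\perp\oplus\ker X$, the last factor has the form
\[\begin{pmatrix}m(z)&0\\0&1\end{pmatrix}\begin{pmatrix}1&0\\ *&1\end{pmatrix}\]
with a holomorphic finite matrix $m$. By \eqref{DetProduct}, $\Theta$ and $\det m$ vanish to the same order. This order is $\dim Q$, by the Smith normal form of $m$.

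Since $\res\widetilde\Rs=-\mathsf b\mathsf a$, it remains to prove that $\mathsf b$ is injective and $\mathsf a$ is surjective. The identity $(\D-z)\Rs_0=1$ gives
\begin{equation}\label{bIdentity}
(\D-\lambda)\mathsf bq=G^*\res q+\mathsf bSq.
\end{equation}
By (i), $\ker\mathsf b$ is invariant under $S$. So every $q\in\ker\mathsf b$ has $\res S^jq=0$ for all $j\geq0$, which means $q=0$.

For $\phi\in H^1_\comp$, the identity $\Rs_0(\D-z)\phi=\phi$ gives
\begin{equation}\label{aIdentity}
\mathsf a(\D-\lambda)\phi=[UG\phi]+S\mathsf a\phi.
\end{equation}
By (ii), $S\mathsf a\phi\in\Ran\mathsf a$. This extends by density to $\phi\in L^2_\comp$, as $\Ran\mathsf a$ is closed. Thus $\Ran\mathsf a$ contains all the $S^j[g]=[(z-\lambda)^jg]$, and these span $Q$.
\end{proof}

\section{Dirac operators with compactly supported perturbations}\label{Sec3}

Let $V\in L^\infty_\comp(\R^3,\C^{4\times4})$, not necessarily Hermitian, and $H:=\D+V$ with domain $H^1$. Write $|V(x)|$ for the operator norm of $V(x)$, and $\Re B:=(B+B^*)/2$ for a matrix $B$. We say that $V$ is \emph{mass dominated} if there are a sign $\varepsilon\in\{-1,1\}$, a constant $c_0>0$ and a compactly supported Lipschitz function $\chi:\R^3\to\R$ such that, in the sense of Hermitian matrices,
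\begin{equation}\label{Dominated}
\varepsilon\Re(\beta V)+\chi^2\geq c_0\big(|V|+|\nabla\chi|^2\big)\quad\text{almost everywhere.}
\end{equation}

\begin{theorem}\label{ThmV}
For every $V\in L^\infty_\comp(\R^3,\C^{4\times4})$, the resonances of $H$ satisfy $N(r)\leq Cr^3$ for $r\geq1$. If $V$ is non-zero and mass dominated, there is $c>0$ such that $N_\Gamma(r)\geq cr^3$ for each sector $\Gamma$ and all large $r$.
\end{theorem}

\begin{remark}
Let $V=m\beta+W$, where $m\in L^\infty_\comp$ is real and of one sign and $W$ is a bounded matrix potential.
\begin{itemize}
\item If $|W|\leq\theta|m|$ for some $\theta<1$, then \eqref{Dominated} holds with $\chi=0$. The set $\{m\neq0\}$ may have empty interior.
\item Let $O_1\Subset O_2$ be bounded open sets. Suppose that $W$ vanishes outside $O_1$ and that $|m|$ is bounded below by a positive constant on $O_2\setminus O_1$. Then \eqref{Dominated} holds, whatever $W$ is. Take $\chi$ supported in $O_2$ and equal to a large constant on $O_1$, and then $c_0$ small.
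\item One cannot allow $c_0=0$. For real $\varphi\in C_c^\infty$, the Hermitian potential $V=\alpha\cdot\nabla\varphi$ has $\Re(\beta V)=0$, and $H=e^{-i\varphi}\D e^{i\varphi}$ has no resonances.
\end{itemize}
\end{remark}

\subsection{Resonances as zeros}
Let $G$ be the multiplication by $w:=|V|^{1/2}$. Let $U:=V/|V|$ where $V\neq0$, and $U:=0$ elsewhere, so that $V=wUw$. Set
\[\Lambda(p):=1+Uw\Rs_0(p)w.\]
This is an interaction, since $\|\Lambda(p_t)-1\|\leq\|V\|_\infty/|t|<1$ for large $|t|$.

\begin{proposition}\label{VZeros}
The function $\widetilde\Rs$ is the meromorphic continuation of $(H-z)^{-1}$. The resonances of $H$ with $\kappa\neq0$ are the zeros of $\Theta$ with $\kappa\neq0$, with the same multiplicities.
\end{proposition}

\begin{proof}
For physical $p$ with $|\Im z|>\|V\|_\infty$, expanding $\Lambda^{-1}$ in \eqref{Krein} gives the Neumann series of $(H-z)^{-1}$. This proves the first claim. Poles of $\widetilde\Rs$ are zeros of $\Theta$, so it remains to check the hypotheses of Lemma \ref{Rank}.

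For $q\in Q$ the germ $\Lambda q$ is holomorphic. Hence $0=\res\Lambda q=\res q+Uw\,\mathsf bq$, which gives (i). For $g\in\G$ we have $0=[\Lambda g]=[g]+\mathsf a(wg)$, which gives (ii).
\end{proof}

\subsection{Estimates on the imaginary axis}

\begin{proposition}\label{VCoercive}
If $V$ is mass dominated, the interaction is coercive.
\end{proposition}

\begin{proof}
Let $p\in\{p_t,p_t^\flat\}$ with $|t|\geq1+2\|V\|_\infty$. Given $g\in L^2$, put $f:=\Lambda(p)g$ and $\psi:=\Rs_0(p)wg\in H^1_\loc$. Then
\[g=f-Uw\psi,\qquad wg=wf-V\psi,\qquad(\D+V-it)\psi=wf.\]
By Lemma \ref{Symmetry}, the number $\langle wg,M_t\psi\rangle$ is real. Therefore
\[\Im\langle f,M_tw\psi\rangle=\Im\langle V\psi,M_t\psi\rangle
=\Im\langle V\psi,\psi\rangle-t\Re\langle\beta V\psi,\psi\rangle.\]
All these integrals are over the support of $V$, so the growth of $\psi$ plays no role. It follows that
\[|\Re\langle\beta V\psi,\psi\rangle|\leq|t|^{-1}\|w\psi\|^2+2\|f\|\|w\psi\|.\]
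Since $\chi\psi\in H^1$ and $\D$ is self-adjoint, we also have
\[\tfrac12|t|\,\|\chi\psi\|\leq\|(\D+V-it)\chi\psi\|\leq C\|f\|+\big\||\nabla\chi|\psi\big\|.\]
Let $I^2:=\|w\psi\|^2+\||\nabla\chi|\psi\|^2$. Testing \eqref{Dominated} on $\psi$ and inserting the last two inequalities gives
\[c_0I^2\leq|t|^{-1}I^2+2\|f\|I+Ct^{-2}(\|f\|^2+I^2).\]
For large $|t|$ this implies $I\leq C\|f\|$, and so $\|g\|\leq C\|\Lambda(p)g\|$. As $\Lambda(p)-1$ is compact, \eqref{Coercive} follows.
\end{proof}

The growth of $\ell(Y_t)$ reduces to a scalar estimate, proved in the appendix.

\begin{lemma}\label{Sinh}
Let $E\subset\R^3$ be bounded and of positive measure. Let $B_k^E$ be the operator on $L^2(E,\C)$ with kernel $\sinh(k|x-y|)/(k|x-y|)$. There is $c>0$ such that $\ell(B_k^E)\geq ck^3$ for all large $k$.
\end{lemma}

\begin{proof}[Proof of Theorem \ref{ThmV}]
The upper bound follows from Propositions \ref{Counting} and \ref{VZeros}. Now let $V$ be non-zero and mass dominated.

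We claim that $V(x)$ is invertible on a set of positive measure. By \eqref{Dominated} it is invertible wherever $c_0(|V|+|\nabla\chi|^2)>\chi^2$, and this proves the claim when $\chi=0$. Suppose that $\chi\neq0$ and that the claim fails. Then $c_0|\nabla\chi|^2\leq\chi^2$ almost everywhere, so $\log(\chi^2+\delta)$ is Lipschitz uniformly in $\delta>0$. This is impossible, because $\chi$ vanishes at some points and not at others.

We can thus fix a bounded set $E$ of positive measure on which $V^{-1}$ and $w^{-1}$ are bounded. By the definition of $Y_t$,
\[\one_E\big(\Rs_0(p_t^\flat)-\Rs_0(p_t)\big)\one_E=\one_EV^{-1}w\,\Lambda(p_t)Y_t\,w^{-1}\one_E.\]
We have $\beta_{11}=1$ and $(\alpha_j)_{11}=0$. By \eqref{JumpKernel}, the $(1,1)$ entry of the left side is therefore
\[\frac{(1+it)\langle t\rangle}{2\pi}\,B^E_{\langle t\rangle}.\]
With \eqref{LambdaNorm} this gives $\langle t\rangle^2s_j(B^E_{\langle t\rangle})\leq C|t|s_j(Y_t)$ for all $j$. For large $|t|$, Lemma \ref{Sinh} then yields $\ell(Y_t)\geq\ell(B^E_{\langle t\rangle})\geq c|t|^3$.

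The interaction is coercive by Proposition \ref{VCoercive}, and $\Theta$ has no physical zeros with $|\Im z|>\|V\|_\infty$. So Proposition \ref{Counting} applies with $\gamma_1=0$ and $\gamma_2=c$. Finally $N_\Gamma=n_\Gamma$ by Proposition \ref{VZeros}.
\end{proof}

\section{Exterior MIT bag model}\label{Sec4}

Let $K\subset\R^3$ be a non-empty bounded Lipschitz open set, $\Sigma:=\partial K$ and $\Omega:=\R^3\setminus\overline K$. Neither $K$ nor $\Omega$ is assumed to be connected. For $O\in\{K,\Omega\}$, with outward normal $n_O$, let $\D^O$ act as $\D$ on
\[\big\{\psi\in H^{1/2}(O),\ \alpha\cdot\nabla\psi\in L^2(O),\ (-i\beta\alpha\cdot n_O)\psi=\psi\text{ in }L^2(\Sigma)\big\}.\]
We use two known facts, applied to each of the finitely many components of $O$. See \cite[Theorem 3.1, Lemma 2.1 and Remark 2.1]{BeBrZr24} and \cite{BeHoStSt24}.
\begin{itemize}
\item The operator $\D^O$ is self-adjoint.
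\item For physical $p$, the principal value operator
\[\Cc(p)g(x):=\mathrm{p.v.}\int_\Sigma F_p(x-y)g(y)\,d\sigma(y)\]
is bounded on $L^2(\Sigma)$. For $g\in L^2(\Sigma)$, the restriction to $O$ of $F_p*(g\,d\sigma)$ belongs to $H^{1/2}(O)$, and its trace is
\begin{equation}\label{Plemelj}
\Cc(p)g-\tfrac i2(\alpha\cdot n_O)g.
\end{equation}
\end{itemize}
When $\Sigma$ is $C^2$, the operator $\D^\Omega$ is the one studied in \cite{Du25,Du26a}, since the latter is a self-adjoint restriction of it. For Lipschitz $\Sigma$, the continuation of its resolvent to $\M$ is part of Proposition \ref{MITZeros} below.

\begin{theorem}\label{ThmMIT}
There are $c,C>0$ such that, for each sector $\Gamma$ and all large $r$, the resonances of $\D^\Omega$ satisfy
\[cr^3\leq N_\Gamma(r)\leq N(r)\leq Cr^3.\]
Moreover,
\begin{equation}\label{Volume}
\liminf_{r\to\infty}\frac1{\log r}\int_1^r\frac{N_\Gamma(t)}{t^4}\,dt\geq\frac{|K|}{3\pi^2},
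\end{equation}
and there is no resonance $(\lambda,\kappa)$ with $\lambda\in i\R\setminus\{0\}$.
\end{theorem}

Summing \eqref{Volume} over the four sectors gives $\limsup r^{-3}N(r)\geq4|K|/(3\pi^2)$, as announced in the introduction.

We treat the interior and exterior problems together, as a confining shell interaction \cite{ArMaVe15,BeBrZr24}. Near $x=0$ we have $F_p(x)-F_{p'}(x)=O(|x|^{-1})$, locally uniformly in $p,p'$. By Schur's test, $\Cc(p)$ is therefore bounded and holomorphic on all of $\M$. Let $G$ be the trace on $\Sigma$, and set
\[U:=2\beta,\qquad\Lambda(p):=1+2\beta\Cc(p)=2\beta\big(\tfrac12\beta+\Cc(p)\big).\]
For physical $p$ and $p'$, subtracting the two relations \eqref{Plemelj} gives \eqref{Difference}. The general case follows by analytic continuation. The next proposition shows that we have an interaction, and that it is coercive.

\begin{proposition}\label{MITCoercive}
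For $t\neq0$ and $p\in\{p_t,p_t^\flat\}$, the operator $\Lambda(p)$ is invertible and $\|\Lambda(p)^{-1}\|\leq\langle t\rangle/|t|$.
\end{proposition}

\begin{proof}
By Lemma \ref{Symmetry}, the truncated integrals defining $M_t\Cc(p)$ are self-adjoint. They converge strongly, so $M_t\Cc(p)$ is self-adjoint. Hence
\[M_t\big(\tfrac12\beta+\Cc(p)\big)=\big(\tfrac12\beta+M_t\Cc(p)\big)-\tfrac{it}2\]
is a bounded self-adjoint operator minus $it/2$. It has an inverse of norm at most $2/|t|$. It remains to note that $M_t/\langle t\rangle$ and $\beta$ are unitary.
\end{proof}

The operator $\D^K$ has compact resolvent, because $H^{1/2}(K)$ embeds compactly in $L^2(K)$. Its eigenvalues produce zeros of $\Theta$ on both sheets.

\begin{proposition}\label{MITZeros}
The resolvent of $\D^\Omega$ has a meromorphic continuation $\Rs:L^2_\comp(\overline\Omega)\to L^2_\loc(\overline\Omega)$ to $\M$, and
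\begin{equation}\label{Decoupling}
\widetilde\Rs(z,\omega)=\Rs(z,\omega)\oplus(\D^K-z)^{-1}.
\end{equation}
For $\kappa\neq0$, the order of vanishing of $\Theta$ at $(\lambda,\kappa)$ is the sum of $\dim\ker(\D^K-\lambda)$ and of the multiplicity of $(\lambda,\kappa)$ as a resonance of $\D^\Omega$.
\end{proposition}

\begin{proof}
Let $p$ be physical, with $z\notin\R$ and $\Lambda(p)$ invertible. For $\phi\in L^2_\comp$, set
\[g:=\Lambda(p)^{-1}UG\Rs_0(p)\phi,\qquad\psi:=\widetilde\Rs(p)\phi=\Rs_0(p)(\phi-G^*g).\]
Then $(\D-z)\psi=\phi$ off $\Sigma$, and $G\Rs_0(p)\phi-\Cc(p)g=\beta g/2$. By \eqref{Plemelj}, the trace of $\psi$ from $O$ is $\frac12(\beta+i\alpha\cdot n_O)g$. Since
\[(-i\beta\alpha\cdot n_O)(\beta+i\alpha\cdot n_O)=\beta+i\alpha\cdot n_O,\]
the restriction $\psi_{|O}$ is in the domain of $\D^O$. It therefore equals $(\D^O-z)^{-1}\phi_{|O}$. Define $\Rs$ as the compression of $\widetilde\Rs$ to $\Omega$. Then \eqref{Decoupling} holds on an open set, hence on $\M$.

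We now check the hypotheses of Lemma \ref{Rank}. If $\mathsf bq=0$, then by \eqref{bIdentity} the measure $(\res q)\,d\sigma$ belongs to $L^2_\loc(\R^3)$. It is carried by $\Sigma$, so it vanishes. This is (i).

For $\phi\in C_c^\infty(\R^3)$, let $\phi_n(x):=\max(0,1-n\operatorname{dist}(x,\Sigma))\phi(x)$. These functions belong to $H^1_\comp$, have the same trace as $\phi$, and tend to zero in $L^2$. By \eqref{aIdentity},
\[[UG\phi]=\lim_{n\to\infty}\mathsf a(\D-\lambda)\phi_n\in\Ran\mathsf a.\]
The functions $UG\phi$ are dense in $L^2(\Sigma)$, and (ii) follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{ThmMIT}]
By Proposition \ref{MITZeros} we have $N\leq n$ and $N_\Gamma=n_\Gamma$. The upper bound follows from Proposition \ref{Counting}. The absence of resonances with $\lambda\in i\R\setminus\{0\}$ follows from Proposition \ref{MITCoercive} and \eqref{Krein}.

We count the real zeros. The space $H_0^1(K)$ lies in the domain of $\D^K$, and on it
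\[\|\D\psi\|^2=\|\nabla\psi\|^2+\|\psi\|^2.\]
By the min-max principle for $(\D^K)^2$ and Weyl's law for the Dirichlet Laplacian, $\D^K$ has at least $(4|K|/(6\pi^2)-o(1))r^3$ eigenvalues in $[-r,r]$. The charge conjugation $\psi\mapsto i\beta\alpha_2\overline\psi$ is anti-linear, commutes with each $\alpha_j$ and anticommutes with $\beta$. So it preserves the boundary condition and anticommutes with $\D^K$, and the spectrum of $\D^K$ is symmetric. By Proposition \ref{MITZeros}, each real half-line carries at least $(|K|/(3\pi^2)-o(1))r^3$ zeros of $\Theta$ with $|z|\leq r$.

The same proposition and self-adjointness show that $\Theta$ has no physical zeros with $z\notin\R$. We conclude by applying Proposition \ref{Counting} with $\gamma_1=|K|/(3\pi^2)$ and $\gamma_2=0$.
\end{proof}

A resonance with $\kappa\in i(-\infty,0]$ is called an anti-bound state. For $C^2$ boundaries, Dumant \cite[Corollary 4.1]{Du26a} proved that every other resonance of $\D^\Omega$ has even multiplicity.

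\begin{corollary}\label{CorEven}
The operator $\D^\Omega$ has finitely many anti-bound states. If $\Sigma$ is $C^2$, all but finitely many of its resonances have even multiplicity.
\end{corollary}

\begin{proof}
If $\kappa\in i(-\infty,-1)$ then $\lambda\in i\R\setminus\{0\}$, which Theorem \ref{ThmMIT} excludes. The anti-bound states thus lie in the compact subset of $\M$ where $\kappa\in i[-1,0]$, and are finite in number. The second claim follows from the result just quoted.
\end{proof}

\appendix

\section{Technical proofs}

\subsection{Proof of Lemma \ref{DetLemma}}
If $A$ has finite rank, then
\[d(A,X)=\det(1+A+X)\exp\tr(-A+A^2/2).\]
This proves \eqref{DetProduct} for such $A$. It also shows that $\zeta\mapsto d(A,X+\zeta X_1)$ is affine when $X_1$ has rank one. Both properties extend to $A\in\Sch_3$ by continuity.

Suppose first that $\|X\|\leq1$. Then $\|X\|_q^q\leq\|X\|_1$ for $q\geq1$, and
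\[|\tr AX|\leq\|A\|_3\|X\|_{3/2}\leq\|A\|_3^3+\|X\|_1.\]
The bound on $\det_3$ now gives
\begin{equation}\label{SmallX}
\log|d(A,X)|\leq C(\|A\|_3^3+\|X\|_1).
\end{equation}
In general, take a singular value decomposition $X=\sum_js_j\langle u_j,\cdot\rangle v_j$, and let $s_1,\dots,s_n$ be the singular values larger than one. Replacing them by numbers $\zeta_1,\dots,\zeta_n$ of modulus one gives an operator $X_\zeta$ with $\|X_\zeta\|\leq1$ and $\|X_\zeta\|_1=\sum_j\min(1,s_j)$. An affine function $h$ satisfies $|h(s)|\leq s\max_{|\zeta|=1}|h(\zeta)|$ for $s\geq1$. Using this in each variable,
\[|d(A,X)|\leq s_1\cdots s_n\max_\zeta|d(A,X_\zeta)|.\]
We conclude with \eqref{SmallX} and the inequality $\log^+s+\min(1,s)\leq3\log(1+s)$. \qed

\subsection{Proof of Lemma \ref{RealAxis}}
We use the classical mean value argument with a small exponent (compare \cite{FeSt72}). Let $r:=|z_1|\geq4$ and $u(\xi):=\log^+|f(z_1+r\xi/2)|$ for $|\xi|\leq1$. This function is continuous and subharmonic, and
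\[u(\xi)\leq Cr^3\,|\Im\xi+2\Im z_1/r|^{-3}.\]
So the integral of $u^{1/6}$ over the unit disc is at most $Cr^{1/2}$. Let $m:=\max(1-|\xi|)^{12}u(\xi)$. If $\delta:=1-|\xi|>0$, then $u\leq m(\delta/2)^{-12}$ on the disc $D(\xi,\delta/2)$. Hence
\[u(\xi)\leq\frac4{\pi\delta^2}\int_{D(\xi,\delta/2)}u^{5/6}u^{1/6}\leq C\delta^{-12}m^{5/6}r^{1/2}.\]
Thus $m\leq Cm^{5/6}r^{1/2}$, and $u(0)\leq m\leq C'r^3$. \qed

\subsection{Proof of Lemma \ref{Carleman}}
Let $u:=\log|f|$, and fix $r_0\geq4$ such that $f$ has no zero of modulus $r_0$. Jensen's formula in an annulus reads
\[\frac1{2\pi}\int_0^{2\pi}u(re^{i\theta})\,d\theta=\sum_{r_0<|\lambda|\leq r}\log\frac r{|\lambda|}+a+b\log r,\]
with constants $a,b$. Using it at radius $2r$ shows that there are $O(r^3)$ zeros in $\{4\leq|z|\leq r\}$. It also bounds the mean of $u$ from below by $-C\log r$. Together with $u\leq Cr^3$, this gives
\begin{equation}\label{MeanBound}
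\int_0^{2\pi}|u(re^{i\theta})|\,d\theta\leq Cr^3.
\end{equation}

Under the additional hypothesis we can choose $r_0$ so that $|u(\pm it)|\leq Ct^3$ for $t\geq r_0$. Let $r>r_0$ not be the modulus of a zero. On the half-annulus $r_0<|z|<r$, $\Re z>0$, consider the harmonic function
\[h(z):=\Re(z^{-3}-r^{-6}z^3).\]
It vanishes on the outer arc and on the two imaginary segments. Its outward normal derivative is $-6r^{-4}\cos3\theta$ at $re^{i\theta}$, and $3(t^{-4}-r^{-6}t^2)$ at $\pm it$. Since $\Delta u=2\pi\sum\delta_\lambda$, Green's formula gives
\begin{align*}
2\pi\sum h(\lambda)={}&-3\int_{r_0}^r(t^{-4}-r^{-6}t^2)\big(u(it)+u(-it)\big)\,dt\\
&+\frac6{r^3}\int_{-\pi/2}^{\pi/2}u(re^{i\theta})\cos3\theta\,d\theta+O(1).
\end{align*}
Here the sum is over the zeros in the half-annulus, and the $O(1)$ term comes from the inner arc. The term from the outer arc is bounded, by \eqref{MeanBound}. The two terms containing $r^{-6}$ are bounded too, by the count of zeros and the bound on $u(\pm it)$. This proves \eqref{SumRule} for $r_1=r_0$ and $r_2=r$. It extends to all $r$ by right continuity, and to general $r_1$ by subtraction. \qed

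\subsection{Proof of Lemma \ref{Sinh}}
Translating $E$ does not change $\ell(B_k^E)$, and shrinking $E$ does not increase it. Since $\int|E\cap(y-E)|\,dy=|E|^2>0$, we may assume that $E=-E$. By Fubini's theorem there are $a,\delta>0$ and a bounded set $I\subset[a,\infty)$ of positive measure such that $E$ occupies at least a fraction $\delta$ of each sphere $\{|x|=\rho\}$ with $\rho\in I$. Shrinking again, we assume that $E\subset Z:=\{x,\ |x|\in I\}$.

Let $Y_{lm}$ be the normalized spherical harmonics, $\hat x:=x/|x|$, and
\[i_l(s)=\frac{s^l}{2^{l+1}l!}\int_{-1}^1e^{sv}(1-v^2)^l\,dv\]
the modified spherical Bessel functions. The classical addition formula states that
\[\frac{\sinh k|x-y|}{k|x-y|}=4\pi\sum_{l,m}(-1)^li_l(k|x|)\,i_l(k|y|)\,Y_{lm}(\hat x)\overline{Y_{lm}(\hat y)}.\]
Hence the non-zero eigenvalues of $B_k^Z$ are $(-1)^l\mu_l$, where
\[\mu_l:=4\pi\int_Ii_l(k\rho)^2\rho^2\,d\rho,\]
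with orthonormal eigenfunctions $\phi_{lm}$ proportional to $i_l(k|x|)Y_{lm}(\hat x)$. In particular $B_k^Z=\Pi B$, where $B:=|B_k^Z|$ and $\Pi\phi(x):=\phi(-x)$. The unitary $\Pi$ commutes with $\one_E$, so the singular values of $B_k^E$ are the eigenvalues of $\one_EB\one_E$ on $L^2(E,\C)$.

Let $(e_j)$ be an orthonormal basis of $L^2(E,\C)$ made of eigenvectors of this last operator. Jensen's inequality and the identity $\sum_m|Y_{lm}|^2=(2l+1)/(4\pi)$ give
\begin{align*}
\ell(B_k^E)&=\sum_j\log(1+\langle e_j,Be_j\rangle)\geq\sum_j\langle e_j,\log(1+B)e_j\rangle\\
&=\sum_{l,m}\log(1+\mu_l)\|\one_E\phi_{lm}\|^2\geq\delta\sum_l(2l+1)\log(1+\mu_l).
\end{align*}
Restricting the integral for $i_l$ to $1/4\leq v\leq1/2$ and using $l!\leq l^l$, we get $i_l(s)\geq e^{s/4}/8$ for $0\leq l\leq3s/8$. Thus $\mu_l\geq ce^{ka/2}$ for $0\leq l\leq3ka/8$. These values of $l$ contribute at least $c'k^3$ to the last sum when $k$ is large. \qed

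\end{document}
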